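\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{remark}
\newtheorem{os}[te]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of anomalous aggregation]{Semi-Markov processes, killed Brownian motion and a short proof of anomalous aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savov and Toaldo showed that a Markov process delayed by position-dependent traps is governed by a Volterra equation with a space-dependent kernel. For Brownian motion with traps of stable index $\alpha(x)$, they determined when the process aggregates near the minimum of $\alpha$ and when it escapes to infinity. We give short proofs of these theorems, starting from the fact that, at an exponential time, the delayed process has the law of the Markov process at a killing time. The governing equation then follows from the Feynman--Kac formula. The aggregation theorems all follow from one inequality, proved with a contour integral and Tanaka's formula. The same inequality gives convergence in probability at a polynomial rate, without requiring $\alpha$ to jump at its minimum.
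\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Equations which are non-local in time are a standard description of particles slowed down by traps (see Metzler and Klafter \cite{MK}, or Meerschaert and Sikorskii \cite{MS}). The basic example is $\partial_t^\alpha q=\frac12\Delta q$ with $\alpha\in(0,1)$. Its solution is represented by a Brownian motion time-changed with the inverse of an independent stable subordinator (Baeumer and Meerschaert \cite{BM}). In a heterogeneous medium the depth of the traps varies with the position, and one is led to
\begin{equation}\label{volterra}
\frac{d}{dt}\int_0^t \big(q(s,x)-q(0,x)\big)\,\bar\nu(t-s,x)\,ds=Gq(t,x),
\end{equation}
where $G$ generates a Markov process $M$. A particular case is the variable order equation
\begin{equation}\label{varorder}
\partial_t^{\alpha(x)}q=\tfrac12\,\partial_x^2q .
\end{equation}
Savov and Toaldo \cite{ST} proved that \eqref{volterra} governs $X_t=M(L_t)$, where $L$ is the inverse of an increasing process $\sigma$ whose jump intensity depends on the position of $M$. A recent account of this class of models is given by Bio\v{c}i\'c and Toaldo \cite{BT}.

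The central result of \cite{ST} is a dichotomy for the process associated with \eqref{varorder}. Let $\alpha^*$ be the minimum of $\alpha$ and let $\alpha_\circ$ be the smaller of its limits at $\pm\infty$. Suppose that, for small $\beta>0$, the sets $A_\beta=\{\alpha<\alpha^*+\beta\}$ are bounded, of positive measure and with null boundary. If $2\alpha^*<\alpha_\circ$, then
\begin{equation}\label{introocc}
\lim_{t\to\infty}\frac1t\int_0^t\one_{A_\beta}(X_s)\,ds=1\qquad\text{a.s.}
\end{equation}
If $2\alpha^*>\alpha_\circ$, the fraction of time spent in any bounded set tends to zero. There is a version for an unbounded set of minimizers, with a different threshold. When $\alpha$ jumps at its minimum, it is also shown that $P(X_t\in A_\beta)\to1$ in the first regime. The proofs in \cite{ST} split $\sigma$ according to the position of the Brownian motion and couple the pieces with stable subordinators. They then combine growth laws for subordinators and for Brownian occupation times with an analysis of the jump of $\sigma$ across $t$.

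Here we replace these steps by one inequality. Put $m_t(dy)=t^{-\alpha(y)}dy$ and let $X_0=0$. For every Borel set $C$ and all $t,r,R>0$ we show that
\begin{equation}\label{key}
P(X_t\in C)\le N_0\left(r+\frac1{m_t([-r,r])}\right)\left(m_t\big(C\cap[-R,R]\big)+\frac1R\right),
\end{equation}
where $N_0$ depends only on $\sup\alpha<1$. The proof has two steps. First, the law of $X_t$ is at most a constant times the law of the point at which a Brownian motion dies when it is killed at rate $ct^{-\alpha(x)}$. Second, Tanaka's formula bounds the latter law. Each case of the dichotomy then amounts to choosing $r$ and $R$ as powers of $t$.

Theorems \ref{teeq}, \ref{tebounded} and \ref{teunbounded} below contain the four principal results of \cite{ST}, namely Theorems 3.7, 4.12, 4.13 and 4.17 there. (Numbering and comparisons refer to the arXiv version of July 2018.) No lemma of \cite{ST} is used. We also obtain the limit of $P(X_t\in\cdot\,)$ in every case in which \cite{ST} obtains the limit of the occupation fraction, a point raised and left open at the start of \cite[Section 4]{ST}. As in that paper, the critical cases, such as $2\alpha^*=\alpha_\circ$, are not treated.

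The tools are classical. The Laplace transform of \eqref{varorder}, in which $\lambda^{\alpha(x)}$ acts as a potential, underlies much of the physical literature (e.g.\ \cite{CGS,FH,LH,RS}). The contour we use is the one applied to variable order equations by Kian, Soccorsi and Yamamoto \cite{KSY}, and by Kian, Sambou and Soccorsi \cite{KSS}, who derived from it $L^2$ decay estimates in dimension $d\ge2$. Our use of Tanaka's formula is borrowed from the theory of Skorokhod embeddings (see Ob\l\'oj \cite{Ob}). What we add is the comparison with killed Brownian motion at a fixed time, and the reduction of the aggregation theorems to \eqref{key}.

\section{Construction of the process}

The model is that of \cite[Section 2]{ST}. We record the properties that will be needed.

\subsection{Additive processes}
Let $(M,\sigma)$ be a Markov additive process in the sense of \c{C}inlar \cite{Ci}, with laws $P^x$ and a right-continuous filtration $(\mathcal F_s)$. The process $M$ is c\`adl\`ag in $\R^d$ with infinite lifetime. The process $\sigma$ is real, right-continuous and strictly increasing, with $\sigma_0=0$. The pair is strong Markov: for a finite stopping time $T$, conditionally on $\mathcal F_T$, the process $(M_{T+s},\sigma_{T+s}-\sigma_T)_{s\ge0}$ has the law of $(M,\sigma)$ under $P^{M_T}$.

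The jumps of $\sigma$ are described by a Borel family $\nu(ds,x)$ of L\'evy measures on $(0,\infty)$. Write $\bar\nu(s,x)=\nu((s,\infty),x)$ and
\begin{equation}\label{deff}
f(\lambda,x)=\int_0^\infty(1-e^{-\lambda s})\,\nu(ds,x)=\lambda\int_0^\infty e^{-\lambda s}\,\bar\nu(s,x)\,ds .
\end{equation}
The defining relation is
\begin{equation}\label{laplace}
\E^x\big[e^{-\lambda\sigma_s}\mid M\big]=\exp\Big(-\int_0^sf(\lambda,M_w)\,dw\Big),\qquad\lambda>0 .
\end{equation}
By the Markov property it makes no difference whether we condition on the whole path of $M$ or on the path up to time $s$.

Call a Borel function $V$ on $\R^d$ a \emph{rate} if $0<\inf V\le\sup V<\infty$. We assume throughout that $f(\lambda,\cdot)$ is a rate for each $\lambda>0$. By \eqref{laplace}, this implies $\sigma_s\to\infty$ a.s.

\subsection{The semi-Markov model and killing}
Define
\[
L_t=\inf\{s\ge0:\sigma_s>t\},\qquad X_t=M(L_t).
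\]
Each $L_t$ is a finite stopping time, $L_0=0$, and both $L$ and $X$ are right-continuous.

Let $\xi$ be a standard exponential variable independent of $(M,\sigma)$. For a rate $V$, consider the killing time
\[
\zeta=\inf\Big\{s:\int_0^sV(M_w)\,dw>\xi\Big\},
\]
and denote by $\kappa^x_V$ the law of $M_\zeta$ under $P^x$. Since $P^x(\zeta>s\mid M)=\exp(-\int_0^sV(M_w)dw)$, for bounded Borel $u$ we have
\begin{equation}\label{kappa}
\kappa_V^x(u):=\int u\,d\kappa^x_V=\E^x\int_0^\infty (uV)(M_s)\,e^{-\int_0^sV(M_w)dw}\,ds=\E^x\int_0^\zeta (uV)(M_s)\,ds .
\end{equation}

The next formula also occurs in the proof of \cite[Proposition 3.6]{ST}, where it is derived from the L\'evy system of $(M,\sigma)$. It has a direct proof.

\begin{lem}\label{lemkill}
For every $\lambda>0$ and every bounded Borel function $u$,
\[
\lambda\int_0^\infty e^{-\lambda t}\,\E^xu(X_t)\,dt=\kappa^x_{f(\lambda,\cdot)}(u).
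\]
\end{lem}

\begin{proof}
Put $\tau=\xi/\lambda$, so that the left-hand side equals $\E^xu(M(L_\tau))$. We have
\[
\{\sigma_s<\tau\}\subset\{L_\tau>s\}\subset\{\sigma_s\le\tau\}.
\]
Given $M$, both outer events have probability $\E^x[e^{-\lambda\sigma_s}\mid M]$. By \eqref{laplace}, the conditional law of $L_\tau$ given $M$ is therefore that of $\zeta$ for $V=f(\lambda,\cdot)$.
\end{proof}

\section{The governing integro-differential equation}

When $\nu$ does not depend on $x$, equation \eqref{volterra} was solved by Chen \cite{Ch}. Space-dependent kernels were considered by Baeumer and Straka \cite{BS} for limits of continuous time random walks, and by Orsingher, Ricciuti and Toaldo \cite{ORT} for stepped processes. The case of Feller processes is due to \cite{ST}.

In this section we assume the following.
\begin{itemize}
\item[(H1)] $M$ is a Feller process, with generator $(G,\Dom(G))$ on $C_0(\R^d)$.
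\item[(H2)] $x\mapsto f(\lambda,x)$ is continuous for each $\lambda>0$.
\item[(H3)] $\inf_x\bar\nu(s,x)\to\infty$ as $s\downarrow0$.
\end{itemize}
These conditions, and the requirement that $f(\lambda,\cdot)$ be a rate, are among the hypotheses of \cite[Theorem 3.7]{ST}. Its other hypotheses will not be needed. We write $\Pi_tu(x)=\E^xu(X_t)$, and $\mathfrak B$ for the Banach space of bounded functions on $\R^d$ with the supremum norm $\|\cdot\|$.

\begin{lem}\label{lemcont}
For $u\in C_0(\R^d)$, the map $t\mapsto\Pi_tu$ is uniformly continuous from $[0,\infty)$ to $\mathfrak B$.
\end{lem}

\begin{proof}
For $h>0$, Markov's inequality and \eqref{laplace} give
\[
\E^yL_h\le\int_0^\infty P^y(\sigma_s\le h)\,ds\le e\int_0^\infty\E^ye^{-\sigma_s/h}\,ds\le\frac{e}{\inf_xf(1/h,x)}=:\epsilon(h).
\]
Since $f(1/h,x)\ge(1-e^{-1})\bar\nu(h,x)$, condition (H3) shows that $\epsilon(h)\to0$ as $h\downarrow0$.

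Because $\sigma_{L_t}\ge t$, the difference $L_{t+h}-L_t$ is at most the passage time of $s\mapsto\sigma_{L_t+s}-\sigma_{L_t}$ above $h$. The strong Markov property yields $\E^x(L_{t+h}-L_t)\le\epsilon(h)$. For $u\in\Dom(G)$, Dynkin's formula now gives
\[
|\Pi_{t+h}u(x)-\Pi_tu(x)|=\Big|\E^x\int_{L_t}^{L_{t+h}}Gu(M_s)\,ds\Big|\le\|Gu\|\,\epsilon(h).
\]
The general case follows because $\Dom(G)$ is dense in $C_0(\R^d)$ and each $\Pi_t$ is a contraction.
\end{proof}

Next we recall the Feynman--Kac formula, with its usual proof.

\begin{lem}\label{lemfk}
Let $V$ be a continuous rate and let $u\in C_0(\R^d)$. Then $\varphi(x)=\kappa_V^x(u)$ belongs to $\Dom(G)$, and $G\varphi=V(\varphi-u)$.
\end{lem}

\begin{proof}
Let $\mu=\sup V$. The operator $(\mu-V)(\mu-G)^{-1}$ on $C_0(\R^d)$ has norm at most $1-\mu^{-1}\inf V<1$. Hence
\[
V-G=\big(I-(\mu-V)(\mu-G)^{-1}\big)(\mu-G)
\]
maps $\Dom(G)$ onto $C_0(\R^d)$. Choose $\psi\in\Dom(G)$ with $(V-G)\psi=Vu$, and put $I_s=\int_0^sV(M_w)dw$. Integrating $e^{-I_s}$ by parts against the martingale $\psi(M_s)-\int_0^sG\psi(M_w)dw$, we find that
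\[
e^{-I_s}\psi(M_s)+\int_0^se^{-I_w}(uV)(M_w)\,dw
\]
is a bounded martingale. Taking expectations and letting $s\to\infty$ gives $\psi=\varphi$, by \eqref{kappa}.
\end{proof}

\begin{te}\label{teeq}
Assume {\rm(H1)--(H3)} and let $u\in C_0(\R^d)$. Then $q(t)=\Pi_tu$ is a mild solution of \eqref{volterra} with $q(0)=u$. That is, $q\in C([0,\infty);C_0(\R^d))$, and for every $t\ge0$ we have $\int_0^tq(s)\,ds\in\Dom(G)$ and
\[
\int_0^t\big(q(s,\cdot)-u\big)\,\bar\nu(t-s,\cdot)\,ds=G\int_0^tq(s)\,ds .
\]
\end{te}

\begin{proof}
Let $v(t)=\int_0^tq(s)\,ds$, and let $g(t)$ be the left-hand side above. By \eqref{deff}, for every $\lambda>0$,
\[
J(t):=\sup_x\int_0^t\bar\nu(s,x)\,ds\le\lambda^{-1}e^{\lambda t}\|f(\lambda,\cdot)\|.
\]
Let $\omega$ be the modulus of continuity of $q$ provided by Lemma \ref{lemcont}. Since $q(0)=u$,
\[
\|g(t+h)-g(t)\|\le\omega(h)J(t+h),\qquad\|g(t)\|\le2\|u\|J(t).
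\]
Thus $v$ and $g$ are continuous $\mathfrak B$-valued functions whose Laplace transforms $\tilde v,\tilde g$ exist for all $\lambda>0$.

By Lemmas \ref{lemkill} and \ref{lemfk}, $\lambda\tilde q(\lambda)\in\Dom(G)$ and $G(\lambda\tilde q(\lambda))=f(\lambda,\cdot)(\lambda\tilde q(\lambda)-u)$. Dividing by $\lambda^2$ and using \eqref{deff}, we get
\[
G\tilde v(\lambda)=\frac{f(\lambda,\cdot)}{\lambda}\Big(\tilde q(\lambda)-\frac u\lambda\Big)=\tilde g(\lambda).
\]
So the Laplace transform of $(v,g)$ takes values in the graph of $G$, which is a closed subspace of $\mathfrak B\times\mathfrak B$.

We finish with the standard argument (cf.\ \cite[Proposition 1.7.6]{ABHN}, which is also used in \cite{ST}). If a continuous linear functional $\Phi$ vanishes on the graph, then $t\mapsto\Phi(v(t),g(t))$ is continuous and has zero Laplace transform, so it vanishes identically. By the Hahn--Banach theorem, $(v(t),g(t))$ lies in the graph for every $t$. Finally, $q(t)$ is the uniform limit of $(v(t+h)-v(t))/h$ as $h\downarrow0$, and so belongs to $C_0(\R^d)$.
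\end{proof}

\section{The variable order equation and anomalous aggregation}

Aggregation at the minimum of the anomalous exponent was observed in random walk models by Fedotov \cite{Fe} and by Fedotov and Falconer \cite{FF}. Fedotov and Han \cite{FH} later described its long-time profile for a linear exponent. The rigorous results for the process $X$ on the line are those of \cite[Section 4]{ST}, which we now prove.

From now on $M=B$ is a standard Brownian motion on $\R$, and
\[
\nu(ds,x)=\frac{\alpha(x)s^{-\alpha(x)-1}}{\Gamma(1-\alpha(x))}\,ds,\qquad f(\lambda,x)=\lambda^{\alpha(x)},
\]
where $\alpha:\R\to(0,1)$ is Borel and $\bar\alpha:=\sup\alpha<1$. Each $\lambda^{\alpha(\cdot)}$ is a rate, since it lies between $1$ and $\lambda$. No continuity of $\alpha$ is assumed, and Section 3 is not used.

We take $B_0=0$ and drop the superscript $x$. Other starting points are covered by translating $\alpha$, which preserves the hypotheses of Theorems \ref{tebounded} and \ref{teunbounded}. Lebesgue measure is denoted by $|\cdot|$.

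We first pass from the exponential time of Lemma \ref{lemkill} to a fixed time.

\begin{prop}\label{propcomp}
There are constants $c\in(0,1)$ and $N<\infty$, depending only on $\bar\alpha$, such that for all $t>0$ and all Borel sets $C$,
\[
P(X_t\in C)\le N\,\kappa_{V_t}(C),\qquad\text{where } V_t(y)=c\,t^{-\alpha(y)} .
\]
\end{prop}

\begin{proof}
Both sides are finite Borel measures in $C$, so it is enough to prove $\E u(X_t)\le N\kappa_{V_t}(u)$ for bounded continuous $u\ge0$. Choose $\theta\in(\pi/2,\pi)$ with $\theta\bar\alpha<\pi/2$. Set $c=\cos(\theta\bar\alpha)$ and $S=\{z\ne0:|\arg z|\le\theta\}$. Then
\begin{equation}\label{sector}
\operatorname{Re}z^{\alpha(y)}\ge c\,|z|^{\alpha(y)},\qquad z\in S,\ y\in\R .
\end{equation}
Define
\[
W(z)=\E\int_0^\infty u(B_s)\,z^{\alpha(B_s)}\exp\Big(-\int_0^sz^{\alpha(B_w)}dw\Big)\,ds .
\]
In a slightly larger open sector, the integrand is holomorphic in $z$ and decays exponentially in $s$, locally uniformly in $z$ and uniformly in the path. Hence $W$ is holomorphic there. By \eqref{sector} and \eqref{kappa}, $|W|\le\|u\|/c$ on $S$. By Lemma \ref{lemkill}, $W(\lambda)/\lambda$ is the Laplace transform of $t\mapsto\E u(X_t)$ for $\lambda>0$.

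We invert this transform in the usual way (cf.\ \cite[Theorem 2.6.1]{ABHN}). For $\rho>0$, let $\Lambda_\rho$ be the boundary of $S\cap\{|z|\ge\rho\}$, oriented from $\infty e^{-i\theta}$ to $\infty e^{i\theta}$. We claim that
\begin{equation}\label{inversion}
\E u(X_t)=\frac1{2\pi i}\int_{\Lambda_\rho}e^{tz}\,W(z)\,\frac{dz}z,\qquad t>0 .
\end{equation}
Since $\cos\theta<0$, the integral converges and is continuous in $t$. By Fubini's theorem and the residue theorem, its Laplace transform at any $\lambda>\rho$ is
\[
\frac1{2\pi i}\int_{\Lambda_\rho}\frac{W(z)}{z(\lambda-z)}\,dz=\frac{W(\lambda)}\lambda .
\]
The two sides of \eqref{inversion} therefore agree for almost every $t$. They are right-continuous, so they agree for every $t>0$.

Now fix $t$ and take $\rho=1/t$. On $\Lambda_{1/t}$ we have $t|z|\ge1$, and hence
\[
t^{-\alpha(y)}\le|z|^{\alpha(y)}\le t|z|\,t^{-\alpha(y)} .
\]
In the definition of $W$, use the upper bound for the factor $z^{\alpha(B_s)}$. In the exponential, use \eqref{sector} and the lower bound. By \eqref{kappa}, this gives
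\[
|W(z)|\le c^{-1}\,t|z|\,\kappa_{V_t}(u),\qquad z\in\Lambda_{1/t}.
\]
Inserting this in \eqref{inversion} proves the proposition, with $N=(2\pi c)^{-1}\int_{\Lambda_1}e^{\operatorname{Re}z}\,|dz|$.
\end{proof}

It remains to locate the point at which the Brownian motion is killed.

\begin{lem}\label{lemtanaka}
Let $V$ be a rate on $\R$ and put $m(dy)=V(y)\,dy$. For all Borel sets $C$ and all $r,R>0$,
\[
\kappa_V(C)\le\left(2r+\frac1{m([-r,r])}\right)\left(m\big(C\cap[-R,R]\big)+\frac1R\right).
\]
\end{lem}

\begin{proof}
Let $\ell^y_s$ be the local time of $B$, and set $U(y)=\E\ell_\zeta^y$. The last expression in \eqref{kappa} and the occupation times formula give
\begin{equation}\label{density}
\kappa_V(dy)=U(y)\,m(dy).
\end{equation}
Tanaka's formula \cite[Chapter VI, \S1]{RY} states that
\[
|B_s-y|=|y|+\int_0^s\operatorname{sgn}(B_w-y)\,dB_w+\ell_s^y .
\]
Now $\zeta$ is a stopping time of the filtration generated by $B$ and $\xi$, and $\E\zeta\le1/\inf V$. Thus $B_\zeta$ is integrable and the stochastic integral has mean zero at $\zeta$. It follows that $U(y)=\E|B_\zeta-y|-|y|$. By the triangle inequality,
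\begin{equation}\label{triangle}
U(0)-2|y|\le U(y)\le U(0)=\E|B_\zeta| .
\end{equation}
The lower bound and \eqref{density} give $1\ge\kappa_V([-r,r])\ge(U(0)-2r)\,m([-r,r])$, that is,
\[
U(0)\le2r+\frac1{m([-r,r])}.
\]
The upper bound in \eqref{triangle} and Markov's inequality give
\[
\kappa_V(C)\le\kappa_V\big(C\cap[-R,R]\big)+P(|B_\zeta|>R)\le U(0)\,m\big(C\cap[-R,R]\big)+\frac{U(0)}R .\qedhere
\]
\end{proof}

Proposition \ref{propcomp} and Lemma \ref{lemtanaka} prove \eqref{key}, with $N_0=2N/c$. The length $2r+1/m([-r,r])$ is familiar from estimates for Krein strings. Such estimates enter \cite{ST} through \cite[Chapter 9]{Be}, but are not needed here.

Call a Borel set $C$ \emph{negligible} if, as $t\to\infty$,
\[
P(X_t\in C)=O(t^{-\delta})\ \text{ for some }\delta>0,\qquad\text{and}\qquad\frac1t\int_0^t\one_C(X_s)\,ds\to0\ \text{ a.s.}
\]
Recall that $m_t(dy)=t^{-\alpha(y)}dy$.

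\begin{prop}\label{propcrit}
A Borel set $C$ is negligible, with $\delta=b-a$, if there are $0<a<b$ such that
\begin{align}
&\liminf_{t\to\infty}\ t^a\,m_t\big([-t^a,t^a]\big)>0,\label{conda}\\
&\limsup_{t\to\infty}\ t^b\,m_t\big(C\cap[-t^b,t^b]\big)<\infty.\label{condb}
\end{align}
\end{prop}

\begin{proof}
Taking $r=t^a$ and $R=t^b$ in \eqref{key} gives $P(X_t\in C)=O(t^{a-b})$. Hence $H_t=\int_0^t\one_C(X_s)\,ds$ satisfies $\E H_t=O(t^{1-\eta})$, where $\eta=\min\{b-a,1/2\}$. The series $\sum_n2^{-n}H_{2^n}$ then has finite mean, so its terms tend to zero a.s. For $2^{n-1}\le t\le2^n$ we have $H_t/t\le2\cdot2^{-n}H_{2^n}$, which completes the proof.
\end{proof}

In what follows $t\ge1$, so that $t^{-\alpha}$ is non-increasing in $\alpha$. We put
\[
\alpha^*=\inf\alpha,\qquad A_\beta=\{x:\alpha(x)<\alpha^*+\beta\}.
\]

\subsection{Bounded set}

\begin{te}\label{tebounded}
Suppose that $|A_\beta|>0$ for all $\beta>0$. Suppose also that $\alpha$ has limits at $+\infty$ and $-\infty$, and let $\alpha_\circ$ be the smaller one.
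\begin{enumerate}
\item If $2\alpha^*<\alpha_\circ$, then $A_\beta^c$ is negligible for every $\beta>0$. In particular, \eqref{introocc} holds and $P(X_t\in A_\beta)\to1$.
\item If $2\alpha^*>\alpha_\circ$, then $[-K,K]\cup\{\alpha\ge\alpha_\circ+\beta\}$ is negligible for all $K,\beta>0$. In particular, every bounded Borel set is negligible.
\end{enumerate}
\end{te}

\begin{proof}
(1) Choose $\alpha^*<a<b<\min\{\alpha^*+\beta,\alpha_\circ/2\}$. The set $\{\alpha<a\}$ has positive measure, and
\[
t^a\,m_t\big([-t^a,t^a]\big)\ge\big|\{\alpha<a\}\cap[-t^a,t^a]\big|,
\]
so \eqref{conda} holds. On $C=A_\beta^c$ we have $\alpha\ge b$. Since $2b<\alpha_\circ$, there is $K$ such that $\alpha\ge2b$ on $C\setminus[-K,K]$. Therefore
\begin{equation}\label{upper}
m_t\big(C\cap[-t^b,t^b]\big)\le2K\,t^{-b}+2t^b\,t^{-2b}=(2K+2)\,t^{-b},
\end{equation}
which gives \eqref{condb}.

(2) Choose $\alpha_\circ/2<a<b<\min\{\alpha^*,(\alpha_\circ+\beta)/2\}$. Since $2a>\alpha_\circ$, we have $\alpha\le2a$ on a half-line $[K',\infty)$ or $(-\infty,-K']$, for some $K'>0$. Therefore
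\begin{equation}\label{lower}
m_t\big([-t^a,t^a]\big)\ge(t^a-K')\,t^{-2a},
\end{equation}
which gives \eqref{conda}. For $C=[-K,K]\cup\{\alpha\ge\alpha_\circ+\beta\}$, we have $\alpha\ge b$ on $C$ and $\alpha\ge2b$ on $C\setminus[-K,K]$. So \eqref{upper} holds again.
\end{proof}

\begin{os}
The almost sure statements give \cite[Theorem 4.12]{ST}. In its second part $A_\beta\cup[-K,K]$ is bounded, and hence negligible. Theorem 4.13 of \cite{ST} is the assertion $P(X_t\in A_\beta)\to1$ in the special case where $A_\beta=\{\alpha=\alpha^*\}$ for small $\beta$ and this set is a union of intervals.

If $\alpha$ takes finitely many values, then $\{\alpha\ne\alpha_\circ\}$ is contained in a set of the form considered in (2). Thus $P(\alpha(X_t)=\alpha_\circ)\to1$ in that regime, and \cite[Corollary 4.14]{ST} follows as well.
\end{os}

\subsection{Unbounded set}

We now let the set of minimizers extend to infinity. Its rate of growth shifts the threshold.

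\begin{te}\label{teunbounded}
Let $A=\{\alpha=\alpha^*\}$. Suppose that $A=A_\beta$ for some $\beta>0$ and that, for some $\gamma\in[0,1]$,
\begin{equation}\label{growth}
0<\liminf_{r\to\infty}\frac{|A\cap[-r,r]|}{r^\gamma}\le\limsup_{r\to\infty}\frac{|A\cap[-r,r]|}{r^\gamma}<\infty .
\end{equation}
Suppose also that $\alpha(x)$ has limits as $x\to+\infty$ and as $x\to-\infty$ along $A^c$, and let $\alpha_\circ$ be the smaller one.
\begin{enumerate}
\item If $\frac{2\alpha^*}{1+\gamma}<\alpha_\circ$, then $A^c$ is negligible. In particular, $t^{-1}\int_0^t\one_A(X_s)\,ds\to1$ a.s.\ and $P(X_t\in A)\to1$.
\item If $\frac{2\alpha^*}{1+\gamma}>\alpha_\circ$, then $A\cup[-K,K]$ is negligible for every $K>0$.
\end{enumerate}
\end{te}

\begin{proof}
Put $p=\alpha^*/(1+\gamma)$, so that $p\gamma-\alpha^*=-p$.

(1) Take $a=p$ and $a<b<\min\{\alpha^*+\beta,\alpha_\circ/2\}$. We have
\[
t^p\,m_t\big([-t^p,t^p]\big)\ge t^{-p\gamma}\,\big|A\cap[-t^p,t^p]\big|,
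\]
so \eqref{conda} follows from \eqref{growth}. For $C=A^c$, we have $\alpha\ge b$ on $C$ and $\alpha\ge2b$ on $C\setminus[-K,K]$ for large $K$. Thus \eqref{upper} gives \eqref{condb}.

(2) Take $b=p$ and $\alpha_\circ/2<a<b$. There is a half-line on which $\alpha\le2a$ at all points of $A^c$. The same bound holds on $A$, because $\alpha^*\le\alpha_\circ$. Thus \eqref{lower} gives \eqref{conda}. For $C=A\cup[-K,K]$, condition \eqref{growth} yields
\[
m_t\big(C\cap[-t^p,t^p]\big)\le t^{-\alpha^*}\big(|A\cap[-t^p,t^p]|+2K\big)=O(t^{-p}),
\]
which is \eqref{condb}.
\end{proof}

\begin{os}
Theorem 4.17 of \cite{ST} assumes that $|A\cap[0,r]|\sim a_1r^{c_1}$ and $|A\cap[-r,0]|\sim a_2r^{c_2}$, with $a_1,a_2>0$ and $1>c_1\ge c_2\ge0$. This implies \eqref{growth} with $\gamma=c_1$, so that theorem is contained in Theorem \ref{teunbounded}. The case of linear growth mentioned in \cite[Remark 4.18]{ST} is $\gamma=1$. It always falls under (1), since $\alpha_\circ\ge\alpha^*+\beta$.
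\end{os}

\end{document}
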